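\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the classification of lattice tilings of $\mathbb{Z}^{n}$ by $\mathcal{B}(n,2,1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear perfect codes for two errors of magnitude one correspond to lattice tilings of $\mathbb{Z}^n$ by the limited magnitude error ball $\mathcal{B}(n,2,1,1)$. Zhang, Lian and Ge showed that for $n\ge3$ such a tiling exists exactly when $n=11$. We give a short proof of their theorem. It uses a single group ring product and a single congruence modulo $3$, and no small dimension has to be excluded separately.
\end{abstract}

\begin{IEEEkeywords}
Lattice tiling, limited magnitude errors, perfect code, group ring.
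\end{IEEEkeywords}

\section{Introduction}
Errors in a flash memory tend to affect few cells and to change the level of each by a small amount \cite{CSBB10}. For $n\ge t\ge1$ and $k_{+}\ge k_{-}\ge0$, such error patterns are modelled by the ball
\[\mathcal{B}(n,t,k_{+},k_{-})=\{\mathbf{x}\in\mathbb{Z}^n:\ -k_{-}\le x_i\le k_{+}\text{ for all }i,\ \text{wt}(\mathbf{x})\le t\},\]
where $\text{wt}(\mathbf{x})$ is the number of nonzero entries of $\mathbf{x}$. A linear perfect code for these errors is a lattice $L\subseteq\mathbb{Z}^n$ such that the translates of the ball by the vectors of $L$ partition $\mathbb{Z}^n$. This partition is called a lattice tiling.

The case $t=1$ has a long history, for which we refer to \cite{S12,SS94}. For $t=2$, Wei and Schwartz \cite{WS22} settled the balls $\mathcal{B}(n,2,1,0)$ and $\mathcal{B}(n,2,2,0)$, and obtained a lattice tiling by $\mathcal{B}(11,2,1,1)$. More recently, Leung, Tao, Wang and Zhang \cite{LTWZ25} treated further balls with $t=2$ and $k_{+}>k_{-}$, and Xiao \cite{X26} found arithmetic obstructions for $k_{+}=k_{-}$. The ball $\mathcal{B}(n,2,1,1)$ was settled by Zhang, Lian and Ge.

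\begin{theorem}[\cite{ZLG23}]\label{mainthm}
Let $n\ge3$. Then $\mathcal{B}(n,2,1,1)$ tiles $\mathbb{Z}^n$ by a lattice if and only if $n=11$.
\end{theorem}

To our knowledge, the proof in \cite{ZLG23} is the only one in the literature. It studies four group ring products, two modulo $3$ and two modulo $5$, and distinguishes seven residue classes of $n$. It also needs a theorem on partial difference sets \cite{M94}, and Kim's symmetric polynomial method \cite{K17} for $n=3,4,5$. The proof given here uses only the first of the four products and has two cases. Apart from textbook algebra, the only result it quotes is the existence of the ternary Golay code, which is needed for the ``if'' part.

Section~\ref{pre} recalls how a tiling gives rise to a group ring equation, and Section~\ref{mainsec} contains the proof of Theorem~\ref{mainthm}.

\section{Preliminaries}\label{pre}
Let $G$ be a finite multiplicative abelian group with identity $e$. A subset of $G$ is identified with the sum of its elements in the group ring $\mathbb{Z}[G]$. For $X=\sum_{g}x_gg\in\mathbb{Z}[G]$ and $k\in\mathbb{Z}$, put $X^{(k)}=\sum_gx_gg^k$. We use the following standard facts.
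\begin{itemize}
\item $XG=(\sum_gx_g)G$.
\item If $Y=\sum_gy_gg$ satisfies $Y=Y^{(-1)}$, then the coefficient of $e$ in $XY$ is $\sum_gx_gy_g$.
\item $X^3\equiv X^{(3)}\pmod3$, since cubing is additive in a commutative ring of characteristic $3$.
\item $|G|x_g=\sum_{\chi}\chi(X)\chi(g^{-1})$, where $\chi$ runs over the complex characters of $G$. Also $\chi(G)=0$ for every nonprincipal $\chi$.
\end{itemize}

By definition, a set $V\subseteq\mathbb{Z}^n$ tiles $\mathbb{Z}^n$ by a lattice $L$ exactly when the quotient map $\mathbb{Z}^n\to\mathbb{Z}^n/L$ is bijective on $V$ (cf.\ \cite{HA12}). This leads to the following equation from \cite{ZLG23}, whose derivation we include.

\begin{theorem}\label{groupring}
If $\mathcal{B}(n,2,1,1)$ tiles $\mathbb{Z}^n$ by a lattice, then some abelian group $G$ of order $2n^2+1$ has a subset $T$ with $|T|=2n+1$, $e\in T$, $T=T^{(-1)}$ and
\begin{equation}\label{eqT}
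T^2=2G+T^{(2)}+(2n-2)e.
\end{equation}
\end{theorem}
\begin{proof}
Let $L$ be the lattice, and write $G=\mathbb{Z}^n/L$ multiplicatively. Its order is $|\mathcal{B}(n,2,1,1)|=1+2n+4\binom n2=2n^2+1$. Let $a_i\in G$ be the image of the $i$-th unit vector, and put $z_i=a_i+a_i^{-1}$. Since the ball maps bijectively onto $G$,
\[G=e+\sum_iz_i+\sum_{i<j}z_iz_j.\]
In particular, $T=e+\sum_iz_i$ is a set of size $2n+1$ that contains $e$ and is closed under inversion. Finally,
\[T^2=\Big(e+2\sum_iz_i+2\sum_{i<j}z_iz_j\Big)+\sum_iz_i^2=(2G-e)+(T^{(2)}-e+2ne).\qedhere\]
\end{proof}

\section{Proof of the main theorem}\label{mainsec}
We start, as in \cite{ZLG23}, from the product $TT^{(2)}$. The idea of combining its reduction modulo $3$ with the first two moments of its coefficients comes from the work of Leung and Zhou \cite{LZ20} on Lee spheres of radius $2$. Integer moment inequalities also appear in the recent work of Chen, Huang and Luo \cite{CHL26} on the Golomb--Welch conjecture.

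What we add is Equation~(\ref{eqDT}) below. It shows that the coefficients of $TT^{(2)}$ have average exactly $2$ \emph{outside $T$}. For $n\not\equiv2\pmod3$, this makes the second moment too small to be compatible with the congruence. For $n\equiv2\pmod3$, it forces all these coefficients to equal $2$, and two more coefficients of (\ref{eqDT}) then give $T^{(2)}=T$.

Until Section~\ref{golay}, let $n\ge3$ and let $G$ and $T$ be as in Theorem~\ref{groupring}. Since $|G|$ is odd, squaring is an automorphism of $G$. Hence $T^{(2)}$ and $T^{(4)}$ are also sets of size $2n+1$ that contain $e$ and are closed under inversion. Put $c=2n-2$. Applying the automorphism to (\ref{eqT}) gives
\begin{equation}\label{eqT2}
(T^{(2)})^2=2G+T^{(4)}+ce.
\end{equation}
Define
\[D=TT^{(2)}-2G=\sum_{g\in G}d_gg,\qquad T^{(3)}=\sum_{g\in G}u_gg.\]
Then $d_g=d_{g^{-1}}$. Each $t\in T$ with $t^3=g$ gives a factorization $g=t\cdot t^2$ counted by $TT^{(2)}$, so
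\begin{equation}\label{eqlow}
d_g\ge u_g-2\ge-2\qquad\text{for all }g\in G.
\end{equation}
By (\ref{eqT}) and (\ref{eqT2}), and because $GT=GT^{(2)}$,
\begin{equation}\label{eqDT}
DT=(T^2-2G)T^{(2)}=(T^{(2)}+ce)T^{(2)}=2G+T^{(4)}+cT^{(2)}+ce.
\end{equation}

\begin{lemma}\label{lemma1}
The coefficients of $D$ satisfy
\begin{enumerate}
\item[(1)] $\sum_{g\in T}d_g=4n-1$ and $\sum_{g\notin T}d_g=0$;
\item[(2)] $\sum_{g\in G}d_g^2=4n^2-4n+2+d_e$;
\item[(3)] $d_g\equiv u_g-(n+1)\pmod3$ for every $g\notin T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The coefficient of $e$ in (\ref{eqDT}) is $\sum_{g\in T}d_g=3+2c=4n-1$. The sum of all the $d_g$ is $(2n+1)^2-2(2n^2+1)$, which is also $4n-1$.

(2) We have $DG=(4n-1)G=(T^{(2)}+ce)G$. So (\ref{eqDT}) and (\ref{eqT2}) give
\[D^2=(DT)T^{(2)}-2DG=(T^{(2)}+ce)\big((T^{(2)})^2-2G\big)=(T^{(2)}+ce)(T^{(4)}+ce).\]
Comparing coefficients of $e$, we get $\sum_gd_g^2=|T^{(2)}\cap T^{(4)}|+c(c+2)$. Here $c(c+2)=4n^2-4n$, and $|T^{(2)}\cap T^{(4)}|=|T\cap T^{(2)}|=d_e+2$.

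(3) By (\ref{eqT}),
\[D=T(T^2-2G-ce)-2G=T^3-cT-(4n+4)G\equiv T^{(3)}-cT-(n+1)G\pmod3.\qedhere\]
\end{proof}

\subsection{$n\not\equiv2\pmod3$}
\begin{proposition}\label{prop1}
If $n\ge3$ and $n\not\equiv2\pmod3$, then $\mathcal{B}(n,2,1,1)$ does not tile $\mathbb{Z}^n$ by a lattice.
\end{proposition}
\begin{proof}
Suppose that it does, and choose $\varepsilon\in\{1,-1\}$ with $\varepsilon\equiv-(n+1)\pmod3$. We claim that
\begin{equation}\label{eqout}
d_g^2+\varepsilon d_g\ge2-2u_g\qquad\text{for all }g\notin T.
\end{equation}
If $u_g\ge1$, this holds because the left side is a product of two consecutive integers. If $u_g=0$, then $d_g-\varepsilon$ and $d_g+2\varepsilon$ are consecutive multiples of $3$ by Lemma~\ref{lemma1}(3). Their product $d_g^2+\varepsilon d_g-2$ is therefore nonnegative, and the claim follows.

There are $2n^2-2n$ elements outside $T$, and $\sum_{g\notin T}u_g\le2n$ because $e^3\in T$. Summing (\ref{eqout}) and using $\sum_{g\notin T}d_g=0$, we obtain
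\[\sum_{g\notin T}d_g^2\ge4n^2-8n.\]
For the $2n$ elements $g\in T\setminus\{e\}$ we use $d_g^2\ge3d_g-2$, which holds for every integer. For the identity we use $d_e^2-d_e\ge3d_e-4$, that is, $(d_e-2)^2\ge0$. By Lemma~\ref{lemma1}(1),
\[\sum_{g\in T}d_g^2-d_e\ge3(4n-1)-4n-4=8n-7.\]
Adding the last two displayed inequalities and applying Lemma~\ref{lemma1}(2) gives $4n^2-4n+2\ge4n^2-7$. Hence $n\le2$, a contradiction.
\end{proof}

\subsection{$n\equiv2\pmod3$}
In this case $n\ge5$. The next proof opens by playing a congruence against nonnegativity, as in the classical proof of the multiplier theorem for difference sets \cite{HR51}.

\begin{lemma}\label{lemma2}
If $n\equiv2\pmod3$, then $T^{(2)}=T$.
\end{lemma}
\begin{proof}
For $g\notin T$, the integer $d_g-u_g$ is a multiple of $3$ by Lemma~\ref{lemma1}(3) and is at least $-2$ by (\ref{eqlow}). Thus $d_g\ge u_g\ge0$. Since $\sum_{g\notin T}d_g=0$, it follows that $d_g=u_g=0$ for all $g\notin T$. In other words, $t^3\in T$ for every $t\in T$, and $D$ is supported on $T$. So the coefficient of any $g$ in $DT$ is the sum of $d_p$ over all factorizations $g=pq$ with $(p,q)\in T\times T$.

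Suppose that $s=t^3\ne e$ for some $t\in T$. As $|G|$ is odd, $t^2\ne e$ and $t^4\neq e$, so $t$, $s$ and $t^{-1}$ are distinct. By (\ref{eqT}), $t^2$ has exactly three factorizations, and these must be
\[t^2=t\cdot t=s\cdot t^{-1}=t^{-1}\cdot s.\]
None of them involves $e$, so $t^2\notin T$, and hence $t^4\notin T^{(2)}$. By (\ref{eqT}) again, the only factorizations of $t^4$ are $t\cdot s$ and $s\cdot t$. The coefficients of $t^2$ and $t^4$ in (\ref{eqDT}) now give, respectively,
\[2d_t+d_s\ge2+c=2n\qquad\text{and}\qquad d_t+d_s=3.\]
Therefore $d_s\le6-2n\le-4$, contrary to (\ref{eqlow}). We conclude that $t^2=t^{-1}$ for all $t\in T$, so $T^{(2)}=T^{(-1)}=T$.
\end{proof}

What remains is a form of the usual eigenvalue argument for strongly regular graphs (cf.\ \cite{HS60,M94}).

\begin{proposition}\label{prop2}
If $n\ge3$, $n\equiv2\pmod3$ and $\mathcal{B}(n,2,1,1)$ tiles $\mathbb{Z}^n$ by a lattice, then $n=11$.
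\end{proposition}
\begin{proof}
Put $E=2T-e$. By Lemma~\ref{lemma2} and (\ref{eqT}), $E^2=8G+(8n-7)e$. Thus $\chi(E)=\pm\sqrt{8n-7}$ for every nonprincipal character $\chi$, while the principal character gives $4n+1$. Take any $g\notin T$. Its coefficient in $E$ is zero, so
\[0=\sum_\chi\chi(E)\chi(g^{-1})=4n+1+\theta\sqrt{8n-7},\]
where $\theta$ is a sum of roots of unity. The rational number $(4n+1)^2/(8n-7)=\theta^2$ is then an algebraic integer, and hence an integer. Since $2(4n+1)\equiv9\pmod{8n-7}$, it follows that $8n-7$ divides $81$. As $8n-7\ge33$, we get $8n-7=81$, that is, $n=11$.
\end{proof}

\subsection{The tiling for $n=11$}\label{golay}
We recall the construction from perfect Hamming-metric codes used in \cite{WS22}. The ternary Golay code \cite{G49} is a $6$-dimensional subspace $C$ of $\mathbb{F}_3^{11}$ in which every nonzero vector has weight at least $5$. Let $L\subseteq\mathbb{Z}^{11}$ be the preimage of $C$ under reduction modulo $3$. It is a lattice of index $3^5=243=|\mathcal{B}(11,2,1,1)|$. Two distinct points of $\mathcal{B}(11,2,1,1)$ are distinct modulo $3$ and differ in at most four coordinates, so they lie in different cosets of $L$. Hence the ball tiles $\mathbb{Z}^{11}$ by $L$.

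Together with Propositions~\ref{prop1} and \ref{prop2}, this proves Theorem~\ref{mainthm}.

\end{document}
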